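\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\centerline{\Large\bf QUANTUM DUALITY FOR QUANTUM GROUPOIDS}
\vskip9pt
\centerline{\Large\bf WITHOUT FINITENESS OR PROJECTIVITY}
\vskip21pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum duality principle of Chemla and Gavarini identifies quantized enveloping algebroids with quantized formal groupoids, in characteristic zero, when the underlying Lie-Rinehart algebra $L$ is finitely generated projective. We prove it for every flat $L$, of any rank. More generally, we prove it for arbitrary $L$ under two conditions on third tensor powers, and we show that neither condition can be dropped. Over an arbitrary ground ring we prove a quantum duality principle for quantized hyperalgebroids, and we determine the base rings over which the original form of the principle holds.
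\footnote{\ 2020 {\it MSC}: Primary 17B37, 16T05; Secondary 16T15, 17B62, 53D55.}
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie bialgebra can be quantized through its enveloping algebra or through the functions on its formal group. Drinfeld observed (\cite{Dr}, \S 7) that rescaling by the deformation parameter $h$ turns a quantization of either kind into a quantization of the other kind for the dual Lie bialgebra. This is the quantum duality principle. Gavarini \cite{Ga1} proved it in finite dimension and characteristic zero, and sketched an extension to infinite dimension. A global version for Hopf algebras is in \cite{Ga2}, and a family of topological examples of infinite dimension is treated in \cite{Ga3}.

Xu \cite{Xu} introduced quantum groupoids as deformations of the enveloping bialgebroid $V(L)$ of a Lie-Rinehart algebra $L$ over a commutative algebra $A$. Chemla and Gavarini extended the principle to them (\cite{CG}, Theorem 6.3.1). They constructed mutually inverse functors $(\ )'$ and $(\ )^\vee$ between quantum universal enveloping algebroids (QUEAd's) and quantum formal series algebroids (QFSAd's). Their ground ring is a field of characteristic zero, and $L$ is finitely generated projective. The latter assumption is also made in the recent work \cite{CGK}. It is built into the method: Drinfeld's formula for $(\ )'$ does not apply directly when source and target differ, so this functor is defined and studied through linear duality.

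\medskip

Our aim is to find out how far the principle really extends. We replace linear duality with an intrinsic definition: if $H$ is a QUEAd with base $A_h$ and source $s$, then {\sl $H'$ is the largest subcoring of $H$ contained in $s(A_h)+hH$}. The difficulty is to show that such a subcoring is large enough. We construct it order by order in $h$, using the cobar complex of $H$ only in degrees at most three.

\smallskip

We first collect what we need about enveloping algebras (Sec.~\ref{s:LR}). Then we define quantum groupoids with no assumption on $L$ (Sec.~\ref{s:QG}). As $L$ need not be reflexive, a formal groupoid is described by its conormal module instead of its Lie algebroid. We call a quantum groupoid {\sl regular} if its third tensor power has no $h$--torsion and satisfies the Poincar\'e-Birkhoff-Witt (PBW) theorem modulo $h$. In characteristic zero, both conditions are automatic when $L$ is flat.

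\smallskip

The main result is in Sec.~\ref{s:QD}. In characteristic zero, Drinfeld's functors are mutually inverse equivalences between regular QUEAd's and regular QFSAd's, compatible with the semiclassical limits (Theorem \ref{main}). In particular, {\sl the principle holds for all flat Lie-Rinehart algebras, with no further hypothesis}. The same construction gives an equivalence over any ground ring, once enveloping algebras are replaced with algebras of distributions and formal series with divided power series (Theorem \ref{hyper}). The original form of the principle does depend on the ground ring. For flat $L$ and base $A[[h]]$, the functor $(\ )^\vee$ is fully faithful if and only if $A$ has no $\Z$--torsion, and it is an equivalence if and only if $A$ is a $\Q$--algebra (Theorem \ref{arith}).

\smallskip

The examples in Sec.~\ref{s:ex} show that the principle is false without any hypothesis, even over $\Q$. On either side, neither of the two regularity conditions can be dropped. For QUEAd's, it is also not enough that the {\sl second} tensor power be torsion free.

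\smallskip

Several ingredients have precedents for Hopf algebras. Removing obstructions with the cobar cohomology of a symmetric coalgebra goes back to \cite{Dr2}, and it was used in \cite{EH} in connection with $(\ )'$ for quasi-Hopf algebras. Kassel and Turaev (\cite{KT}, \S 3) proved that $H'$ is commutative modulo $h$ for bialgebras all of whose tensor powers are torsion free. The functor $(\ )^\vee$ is that of \cite{Dr} and \cite{CG}.

\section{Lie-Rinehart algebras and filtered bialgebroids}\label{s:LR}

Throughout, $k$ is a commutative ring and $A$ is a commutative $k$--algebra. We denote by $A_h$ an $h$--adically complete $k[[h]]$--algebra without $h$--torsion such that $A_h/hA_h=A$. ``Complete'' includes ``separated''. All bialgebroids are left ones; the right-handed statements follow by taking opposite algebras.

\subsection{Filtered and graded modules}

A {\sl filtered bimodule} is an $A_h$--bimodule $M$, central over $k[[h]]$, with subbimodules $M=M_0\supseteq M_1\supseteq\cdots$ such that $hM_m\subseteq M_{m+1}$. We filter $A_h$ by the powers of $h$, so $\gr A_h=A[\tau]$, where $\tau$ is the symbol of $h$. The $m$--th term of the filtration of $M\otimes_{A_h}N$ is the sum of the images of the $M_i\otimes N_{m-i}$. There is a canonical surjection
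\begin{equation}\label{kappa}
\gr M\otimes_{A[\tau]}\gr N\longrightarrow\gr(M\otimes_{A_h}N).
\end{equation}
Graded modules are always non-negatively graded. We shall use the following elementary facts.

\begin{itemize}
\item[(F1)] If a filtered map $f:M\to N$ is injective on $\gr^j$ for all $j<m$, then $f^{-1}(N_m)=M_m$. So if $\gr f$ is injective and $M$, $N$ are complete, then $f$ is a closed embedding.
\item[(F2)] If $\gr M$ has no $\tau$--torsion, then $hx\in M_{m+1}$ implies $x\in M_m$. So $\gr(M/hM)=\gr M/\tau\gr M$, and $M$ has no $h$--torsion if it is separated.
\item[(F3)] For a graded $A[\tau]$--module $N$, set $N|_{\tau=1}:=N/(\tau-1)N=\varinjlim N_m$. The kernel of the graded map $N\to N|_{\tau=1}[\tau]$ is the $\tau$--torsion of $N$.
\item[(F4)] A surjection of graded $A[\tau]$--modules is bijective if it is so modulo $\tau$ and its target has no $\tau$--torsion.
\end{itemize}

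We call a graded $A[\tau]$--module $N$ {\sl graded flat} if it has no $\tau$--torsion and $N/\tau N$ is flat over $A$. The next lemma is standard.

\begin{lemma}\label{flat}
(a) If $N$ is graded flat, then $\operatorname{Tor}_1^{A[\tau]}(Q,N)=0$ for every graded $Q$. Tensor products of graded flat modules are graded flat.

(b) If $M$, $N$ are filtered bimodules and $\gr N$ is graded flat, then \eqref{kappa} is bijective.
\end{lemma}

\begin{proof}
{\it (a)} If $\tau Q=0$, this group is $\operatorname{Tor}_1^A(Q,N/\tau N)=0$. The case of bounded $Q$ follows by extensions, and in a given degree the group depends only on a bounded quotient of $Q$. If $N_1$ is graded flat too, taking $Q=N_1/\tau N_1$ shows that $N_1\otimes N$ has no $\tau$--torsion.

{\it (b)} Choose a direct sum $P$ of copies of the right module $A_h$, with shifted filtrations, and a map $P\to M$ sending each $P_m$ onto $M_m$. Give its kernel $Z$ the induced filtration, so that $\gr M=\gr P/\gr Z$. The claim is clear for $P$. By {\it (a)}, the map $\gr Z\otimes\gr N\to\gr(P\otimes N)$ is injective. It factors through the surjection onto $\gr(Z\otimes N)$, so (F1) applies to $Z\otimes N\to P\otimes N$. Hence $\gr(M\otimes N)$ is the cokernel of the associated graded map, which is $\gr M\otimes\gr N$.
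\end{proof}

\subsection{Enveloping algebras}

Let $L$ be any Lie-Rinehart algebra over $A$, with anchor written $a\mapsto\xi(a)$. Its enveloping algebra $V(L)$ is a bialgebroid with equal source and target, in which $L$ is primitive. It has an increasing filtration $F$ by the degree in $L$.

Let $W(L)$ be the enveloping algebra of $L[\tau]$ over $A[\tau]$, with bracket and anchor multiplied by $\tau$. Thus in $W(L)$
\begin{equation}\label{relW}
\xi\eta-\eta\xi=\tau[\xi,\eta],\qquad \xi a-a\xi=\tau\,\xi(a).
\end{equation}
This algebra is graded, with $L$ and $\tau$ in degree one. We have $W(L)/\tau W(L)=S_A(L)$ and $W(L)|_{\tau=1}=V(L)$. Tensor powers of $V(L)$ and $W(L)$ are taken over $A$ and $A[\tau]$, acting by left multiplication.

\begin{definition}
We say that $L$ is {\sl 3--PBW} if the canonical surjection $S_A(L)^{\otimes3}\to\gr^F\big(V(L)^{\otimes3}\big)$ is bijective. By (F3) and (F4), this means that $W(L)^{\otimes3}$ has no $\tau$--torsion.
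\end{definition}

For projective $L$, the next result follows from Rinehart's theorem \cite{Ri}. We give a proof in the flat case along the lines of the Koszul deformation argument (cf.~\cite{BG}).

\begin{proposition}\label{PBW}
If $L$ is flat over $A$, then $W(L)$ is graded flat. In particular, $L$ is 3--PBW.
\end{proposition}

\begin{proof}
Set $W:=W(L)$. Let $C_p:=W\otimes_A\bigwedge^p_AL$, formed with right multiplication on $W$, be Rinehart's complex (\cite{Ri}, \S 4). Its first differentials are
$$\partial(w\otimes\xi)=w\xi,\qquad \partial(w\otimes\xi\wedge\eta)=w\xi\otimes\eta-w\eta\otimes\xi-\tau w\otimes[\xi,\eta].$$
A flat module is a filtered colimit of free modules of finite rank \cite{DLa}. Hence $S_A(L)$ is flat, and the Koszul complex $C/\tau C$ is exact in positive degrees.

The complex $C$ is exact at $C_1$. Indeed, set $M:=C_1/\partial C_2$. The operators
$$\xi\cdot(b,m):=\big(\tau\xi(b),\ \xi m+[b\otimes\xi]\big)$$
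on $A[\tau]\oplus M$ are $A$--linear in $\xi$ and satisfy \eqref{relW}, so they define a $W$--module. For $c\in C_1$ one has $(\partial c)\cdot(1,0)=(0,[c])$. So $\partial c=0$ forces $[c]=0$.

We show by induction that $\tau$ is injective on the homogeneous component $W_m$. Let $w\in W_m$ and $\tau w=0$. As $W=A[\tau]\oplus WL$, we have $w=\partial c_1$ with $c_1\in W_{m-1}\otimes L$. By exactness, $\tau c_1=\partial c_2$. Then $c_2$ is a cycle modulo $\tau$, so $c_2=\partial c_3+\tau c_2'$, where all the elements can be taken homogeneous. This gives $\tau(c_1-\partial c_2')=0$. By induction and flatness of $L$, the element $\tau$ is injective on $W_{m-1}\otimes L$. So $c_1=\partial c_2'$ and $w=0$.

The last claim follows from Lemma \ref{flat}{\it (a)}.
\end{proof}

\begin{remark}
Flatness is not necessary. If $A$ is a $\Q$--algebra, every $L$ with zero anchor is 3--PBW. Indeed, by the PBW theorem over $\Q$--algebras \cite{Co}, symmetrization is then an $A[\tau]$--linear isomorphism $S_A(L)[\tau]\cong W(L)$.
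\end{remark}

\subsection{Good filtrations}\label{s:good}

Let $U$ be a bialgebroid over $A$ with equal source and target, and let $U^+$ be the kernel of its counit. The cobar complex $U^+\to(U^+)^{\otimes2}\to(U^+)^{\otimes3}\to\cdots$ has differentials
\begin{equation}\label{d}
dx=x\otimes1+1\otimes x-\Delta(x),\qquad d(x\otimes y)=dx\otimes y-x\otimes dy,\qquad\dots
\end{equation}

\begin{definition}
A {\sl good filtration} of $U$ is an exhaustive filtration $A=F_0U\subseteq F_1U\subseteq\cdots$, compatible with product and coproduct, whose Rees algebra $\cR:=\bigoplus_m(F_mU)\,\tau^m$ is such that $\cR^{\otimes3}$ has no $\tau$--torsion.
\end{definition}

If $L$ is 3--PBW, the standard filtration of $V(L)$ is good and $\cR=W(L)$.

For any good filtration we have $\cR=A[\tau]\oplus\cR^+$. So for $n\le3$ the modules $\cR^{\otimes n}$ and $(\cR^+)^{\otimes n}$ are direct summands of $\cR^{\otimes3}$. By (F3),
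\begin{equation}\label{rees}
(\cR^+)^{\otimes n}=\textstyle\bigoplus_m F_m\big((U^+)^{\otimes n}\big)\,\tau^m\ \subseteq\ U^{\otimes n}[\tau]\qquad(n\le3),
\end{equation}
and likewise for $\cR^{\otimes n}$. Therefore $G:=\gr^FU$ is a graded coalgebra, and up to degree three its cobar complex is the associated graded of that of $U$. We call the grading of $G$ the {\sl weight}, and we consider two conditions.

\begin{itemize}
\item[(C1)] The map $d:G^+\to(G^+)^{\otimes2}$ is injective in weights $\ge2$.
\item[(C2)] The sequence $G^+\to(G^+)^{\otimes2}\to(G^+)^{\otimes3}$ is exact in weights $\ge3$.
\end{itemize}

By descending induction on the filtration degree, they imply respectively:

\begin{itemize}
\item[(C1$'$)] If $y\in U^+$ and $dy\in F_m$ with $m\ge1$, then $y\in F_m$.
\item[(C2$'$)] If $c\in(U^+)^{\otimes2}$ and $dc\in F_m$ with $m\ge2$, then $c\in dU^++F_m\big((U^+)^{\otimes2}\big)$.
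\end{itemize}

\begin{lemma}\label{cobar}
(a) If $L$ is flat, the divided power coalgebra $\Gamma_A(L)$ satisfies (C1) and (C2).

(b) If $A$ is a $\Q$--algebra, $S_A(L)$ satisfies (C1) and (C2) for every module $L$.

(c) If $L$ is flat and $A$ has no $\Z$--torsion, $S_A(L)$ satisfies (C1).
\end{lemma}

\begin{proof}
{\it (a)} By passing to filtered colimits we may take $L=A^r$. The weight $m$ part of the cobar complex is then $\operatorname{Hom}_\Z(B,A)$, where $B$ is the weight $m$ part of the reduced bar complex of $\Z[x_1,\dots,x_r]$. This $B$ is a finite complex of free groups, whose only homology is the free group $\bigwedge^m\Z^r$ in degree $m$. So the cobar complex in weight $m$ is exact outside degree $m$.

{\it (b)} Let $T$ be the part of multidegree $(1,\dots,1)$ of the cobar complex of $S(\Q^m)=\Gamma(\Q^m)$. It is exact outside degree $m$. The weight $m$ part of the complex for $S_A(L)$ is $T\otimes_{\Q[\mathfrak S_m]}L^{\otimes m}$, and $\Q[\mathfrak S_m]$ is semisimple.

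{\it (c)} Coproduct followed by product, $S^m\to S^{m-1}\otimes L\to S^m$, is multiplication by $m$. This is injective on the flat module $S^m_A(L)$.
\end{proof}

\section{Quantum groupoids}\label{s:QG}

We now introduce a class of topological bialgebroids which contains both kinds of quantum groupoids.

\subsection{Complete bialgebroids}

For a filtered bimodule $B$, we write $B^{[n]}$ for the completion of its $n$--th tensor power over $A_h$.

\begin{definition}
A {\sl complete bialgebroid} over $A_h$ consists of the following data.

(i) A $k[[h]]$--algebra $B$, complete for a filtration $B=B_0\supseteq B_1\supseteq\cdots$ with $B_iB_j\subseteq B_{i+j}$ and $h\in B_1$.

(ii) Algebra maps $s:A_h\to B$ and $t:A_h^{\rm op}\to B$ with commuting images. They make $B$ a bimodule by $a\cdot x\cdot b:=s(a)t(b)x$.

(iii) Filtered bimodule maps $\Delta:B\to B^{[2]}$ and $\epsilon:B\to A_h$ which are coassociative, counital, preserve $1$, and satisfy
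\begin{gather*}
\Delta(x)(t(a)\otimes1)=\Delta(x)(1\otimes s(a)),\qquad\Delta(xy)=\Delta(x)\Delta(y),\\
\epsilon(xy)=\epsilon\big(x\,s(\epsilon y)\big)=\epsilon\big(x\,t(\epsilon y)\big).
\end{gather*}
We call $B$ {\sl $h$--adic} if $B_m=h^mB$ for all $m$. Morphisms are filtered $k[[h]]$--linear morphisms of bialgebroids; they may change the base.
\end{definition}

The product $\Delta(x)\Delta(y)$ is computed factorwise, modulo any term of the filtration, from arbitrary representatives of the two factors. The map $z\mapsto z\otimes1$ from $B^{[n-1]}$ to $B^{[n]}$ has the filtered retraction $\id\otimes\epsilon$. So if $B^{[3]}$ has no $h$--torsion, neither have $B^{[2]}$ and $B$.

For a subbimodule $D\subseteq B$, let $D^+:=D\cap\operatorname{Ker}\epsilon$, and let $D^{(n)}$ be the image of $D^{\otimes n}$ in $B^{[n]}$. We call $D$ a {\sl subcoring} if $\Delta(D)$ lies in the closure of $D^{(2)}$. Subbimodules carry the induced filtration. If $1\in D$, the filtered projector $s\epsilon$ gives $D=s(A_h)\oplus D^+$.

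Formulas \eqref{d}, together with $da:=t(a)-s(a)$, define a complex $A_h\to B\to B^{[2]}\to B^{[3]}$. The last map is well defined because it is
$$z\longmapsto1\otimes z-(\Delta\otimes\id)z+(\id\otimes\Delta)z-z\otimes1.$$
The composite of $z\mapsto z-1\otimes(\epsilon\otimes\id)z$ and $z\mapsto z-(\id\otimes\epsilon)z\otimes1$ is a filtered projector $p$ of $B^{[2]}$. It satisfies
$$p(x\otimes y)=(x-t\epsilon x)\otimes(y-s\epsilon y),\qquad p\,\Delta(x)=-dx\quad\text{for }x\in B^+.$$
Consequently, if $1\in D$ and $x\in D^+$, then for every $m$
\begin{equation}\label{red}
\Delta(x)\in D^{(2)}+B^{[2]}_m\quad\Longleftrightarrow\quad dx\in(D^+)^{(2)}+B^{[2]}_m.
\end{equation}

\subsection{QUEAd's and QFSAd's}

\begin{definition}
A {\sl QUEAd} is an $h$--adic bialgebroid $H$ without $h$--torsion such that $H/hH\cong V(L)$, as bialgebroids over $A$, for some Lie-Rinehart algebra $L$. It is {\sl regular} if $H^{[3]}$ has no $h$--torsion and $L$ can be chosen 3--PBW. In that case we always choose it so.
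\end{definition}

\begin{definition}
A {\sl QFSAd} is a complete bialgebroid $K$ without $h$--torsion such that $K/hK$ is commutative, $K_1=\epsilon^{-1}(hA_h)$, and $K_m$ is the closure of $K_1^{\,m}$ for all $m$. Its {\sl conormal module} is $L:=K_1/(K_2+hK)$. It is {\sl regular} if it satisfies the case $n=3$ of the condition
\begin{itemize}
\item[$(R_n)$] $K^{[n]}$ has no $h$--torsion, and the canonical surjection $S_A(L)^{\otimes n}\to\gr\big(K^{[n]}/hK^{[n]}\big)$ is bijective.
\end{itemize}
\end{definition}

By the retraction above, $(R_n)$ implies $(R_{n-1})$. The algebra $K/hK$ is the algebra of functions on a formal groupoid. If $L$ is finitely generated projective, a quantization of the jet algebra $J^\ell(L^*)$ in the sense of \cite{CG} is a QFSAd with conormal module $L$.

\begin{proposition}\label{grK}
Let $K$ be a QFSAd satisfying $(R_n)$, with $n\ge1$. Then $\gr K^{[n]}$ has no $\tau$--torsion. The module $L$ is a Lie-Rinehart algebra, and there are canonical isomorphisms $W(L)\cong\gr K$ and $W(L)^{\otimes n}\cong\gr K^{[n]}$. The elements of $L$ are primitive in $\gr K$.
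\end{proposition}

\begin{proof}
We have $\gr^0K=A$. The decomposition $K_1=hs(A_h)\oplus K^+$ gives $\gr^1K=A\tau\oplus L$, where $L$ consists of the symbols of elements of $K^+$. These two components generate $\gr K$. As $K^+$ is a left ideal, we have
$$[K,K]\subseteq hK,\qquad[K^+,K^+]\subseteq hK\cap K^+=hK^+.$$
So $\gr K/\tau\gr K$ is commutative. With $X:=K^{[n]}$ we obtain surjections
$$S_A(L)^{\otimes n}\longrightarrow\gr X/\tau\gr X\longrightarrow\gr(X/hX),$$
and both are bijective by $(R_n)$. For the second one this means that $X_{m+1}\cap hX\subseteq hX_m+X_{m+2}$ for all $m$.

Let $hx\in X_{m+1}$. Iterating the last inclusion, we find $x_j\in X_j$ for $j\ge m$ with $h\big(x-\sum_{j\ge m}x_j\big)=0$. Hence $x\in X_m$. So $\gr X$ has no $\tau$--torsion, and the same holds for $\gr K$.

By the two commutator inclusions, formulas \eqref{relW}, read in $\gr K$, now define a bracket and an anchor on $L$. The Lie-Rinehart axioms follow from the Jacobi and Leibniz identities for commutators, after cancelling powers of $\tau$. We get a surjection $W(L)\to\gr K$, and (F4) gives both isomorphisms. Finally $dK^+\subseteq K^{[2]}_2$ by \eqref{red}, so $L$ is primitive.
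\end{proof}

\begin{proposition}\label{auto}
(a) Every QUEAd with flat $L$ is regular.

(b) A QFSAd with flat conormal module is regular as soon as it satisfies $(R_1)$. If $A$ is a $\Q$--algebra, it always does.
\end{proposition}

\begin{proof}
{\it (a)} By Proposition \ref{PBW}, $L$ is 3--PBW and $\gr^FV(L)$ is flat. So $\gr H=V(L)[\tau]$ is graded flat. Now apply Lemma \ref{flat} and (F2).

{\it (b)} Under $(R_1)$, the module $\gr K=W(L)$ is graded flat. So $\gr K^{[3]}=W(L)^{\otimes3}$ has no $\tau$--torsion, and $(R_3)$ follows from (F2).

For the last claim, let $P:=K/(K_2+hK)$. It is isomorphic to $A\oplus L$ both as a left and as a right $A$--module. By flatness, $L^{\otimes m}$ embeds in $P^{\otimes m}$. The iterated coproduct gives an algebra map $K\to P^{\otimes m}$ which kills $K_{m+1}+hK$. If $x_1,\dots,x_m\in K^+$ have classes $\xi_i\in L$, this map sends $x_1\cdots x_m$ to $\sum_{\sigma\in\mathfrak S_m}\xi_{\sigma1}\otimes\cdots\otimes\xi_{\sigma m}$. So the symmetrization $S^m_A(L)\to L^{\otimes m}$ factors through $\gr^m(K/hK)$. Over $\Q$ symmetrization is injective, whence $(R_1)$.
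\end{proof}

\section{Drinfeld's functors and quantum duality}\label{s:QD}

We first show that a regular QFSAd amounts to a regular QUEAd together with a suitable subalgebra, which we call a lattice. Then we prove that lattices exist and are unique.

\subsection{The functor $(\ )^\vee$}

For a complete bialgebroid $K$ without $h$--torsion, we set
$$K^\times:=\textstyle\bigcup_mh^{-m}K_m\subseteq K[h^{-1}],\qquad K^\vee:=\text{the $h$--adic completion of the algebra }K^\times.$$
We use the same notation for any filtered bimodule without $h$--torsion.

\begin{definition}
(a) A complete bialgebroid $K$ is {\sl admissible} if $K_1=\epsilon^{-1}(hA_h)$ and, for $n\le3$, the map $(\gr K)^{\otimes n}\to\gr K^{[n]}$ is an isomorphism of modules without $\tau$--torsion.

(b) Let $H$ be an $h$--adic bialgebroid such that $H^{[3]}$ has no $h$--torsion and $s=t$ in $U:=H/hH$. A {\sl lattice} in $H$ is a closed unital subalgebra and subcoring $K$ such that $\gr K\subseteq\gr H=U[\tau]$ is the Rees algebra of a good filtration of $U$.
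\end{definition}

A lattice is contained in $s(A_h)+hH$, because $\gr^0K=A$.

\begin{proposition}\label{dict}
(a) If $K$ is admissible, then $H:=K^\vee$ is an $h$--adic bialgebroid, $H^{[3]}$ has no $h$--torsion, and $H/hH=(\gr K)|_{\tau=1}$. Moreover $K$ is a lattice in $H$, and $K_m=K\cap h^mH$. The construction is functorial.

(b) A lattice $K$ in $H$ is an admissible complete bialgebroid, and $K^\vee=H$. For $n\le3$, the map $K^{[n]}\to H^{[n]}$ is a closed embedding.
\end{proposition}

\begin{proof}
{\it (a)} Let $X:=K^{[n]}$ with $n\le3$. By (F2), $X$ has no $h$--torsion and $X\cap h^mX^\times=X_m$. Also
$$X^\times/hX^\times=\varinjlim\ h^{-m}X_m\big/h^{-m}X_{m+1}=(\gr X)|_{\tau=1}.$$
The completion $X^\vee$ has no $h$--torsion and has the same reduction. By admissibility, the natural map $(K^\times)^{\otimes n}\to X^\times$ is bijective modulo $h$. Its target has no $h$--torsion, so it is bijective modulo every power of $h$. Therefore $H^{[n]}=X^\vee$.

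The filtered maps $\Delta$ and $\epsilon$ now extend to maps $H\to H^{[2]}$ and $H\to A_h$. Each bialgebroid axiom is an identity between continuous $k[[h]]$--multilinear maps with values in $A_h$ or in some $H^{[n]}$, $n\le3$. These modules are separated and have no $h$--torsion. So the axioms pass from $K$ to $K^\times$, and then to $H$. We have $s=t$ modulo $h$, because $t(a)-s(a)\in K_1\subseteq hH$.

By (F3), $\gr K$ is the Rees algebra of the filtration of $H/hH$ by the images of the $\gr^mK$. This filtration is good by admissibility. So $K$ is a lattice. Filtered morphisms extend to $K^\times$ and to $K^\vee$, which gives functoriality.

{\it (b)} For $n\le3$, the composite
$$(\gr K)^{\otimes n}\longrightarrow\gr K^{[n]}\longrightarrow\gr H^{[n]}=U^{\otimes n}[\tau]$$
is injective, as the filtration is good. The first arrow is surjective. Hence it is bijective and the second arrow is injective. By (F1), $K^{[n]}$ is the closure of $K^{(n)}$ in $H^{[n]}$, with the induced filtration. So $\Delta$ restricts to a filtered map $K\to K^{[2]}$, and $K$ inherits the axioms from $H$.

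From $K\subseteq s(A_h)+hH$ we get $K_1=K\cap\epsilon^{-1}(hA_h)$. Thus $K$ is admissible. Finally $K^\times\subseteq H$, and this inclusion is bijective modulo $h$ because the filtration of $U$ is exhaustive. So $K^\vee=H$.
\end{proof}

\begin{theorem}\label{vee}
(a) A regular QFSAd $K$ with conormal module $L$ is admissible. The bialgebroid $K^\vee$ is a regular QUEAd with $K^\vee/hK^\vee=V(L)$, and $K$ is a lattice in it with $\gr K=W(L)$.

(b) Let $H$ be a regular QUEAd with $H/hH=V(L)$. Let $K$ be a lattice in $H$ with $\gr K=W(L)$ and $K/hK$ commutative. Then $K$ is a regular QFSAd with conormal module $L$.
\end{theorem}

\begin{proof}
Claim {\it (a)} follows from Propositions \ref{grK} and \ref{dict}{\it (a)}. In {\it (b)}, $K$ is admissible by Proposition \ref{dict}{\it (b)}. For $m\ge1$ the component $W(L)_m$ is spanned by products of $m$ elements of degree one. So $K_m=K_1^{\,m}+K_{m+1}$, and $K_m$ is the closure of $K_1^{\,m}$. Condition $(R_3)$ follows from $\gr K^{[3]}=W(L)^{\otimes3}$ and (F2).
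\end{proof}

\subsection{The functor $(\ )'$}

\begin{definition}
Let $H$ be an $h$--adic bialgebroid with $s=t$ modulo $h$. We denote by $H'$ the largest subcoring of $H$ contained in $s(A_h)+hH$.
\end{definition}

This exists, because a sum of subcorings is a subcoring. A morphism $H_1\to H_2$ maps $H_1'$ into $H_2'$, because the subbimodule generated by the image of a subcoring is a subcoring.

For the rest of this subsection we assume that $H^{[3]}$ has no $h$--torsion. We fix a good filtration of $U:=H/hH$, with $\cR$ and $G$ as in \S\ref{s:good}. A bar denotes reduction modulo $h$. The following lemma takes the place of arguments with bases.

\begin{lemma}\label{lead}
Let $m\ge1$, and let $D\subseteq H^+$ be a subbimodule with $\gr^jD=\cR^+_j$ for all $j<m$. Then for $n=2,3$
$$\big\{\,\bar c\ \big|\ c\in H^{[n]},\ h^mc\in D^{(n)}+h^{m+1}H^{[n]}\,\big\}=F_m\big((U^+)^{\otimes n}\big).$$
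\end{lemma}

\begin{proof}
Both $\gr D$ and $\cR^+$ vanish in degree zero. As $n\ge2$, their $n$--th tensor powers in degrees $\le m$ depend only on their components of degree $<m$. So these tensor powers agree in degrees $\le m$. By \eqref{rees}, the composite
$$(\gr D)^{\otimes n}\longrightarrow\gr(D^{\otimes n})\longrightarrow\gr H^{[n]}=U^{\otimes n}[\tau]$$
is injective in these degrees, with image $(\cR^+)^{\otimes n}$. The first arrow is surjective, so the second has the same two properties. By (F1), an element of $D^{\otimes n}$ maps into $h^mH^{[n]}$ only if it lies in $(D^{\otimes n})_m$. The claim follows.
\end{proof}

We come to the key result.

\begin{theorem}\label{prime}
(a) If $G$ satisfies (C1), every lattice $K$ with $\gr K=\cR$ is equal to $H'$.

(b) If $G$ satisfies (C1) and (C2), then $H'$ is a lattice with $\gr H'=\cR$, and $H'/hH'$ is commutative.
\end{theorem}

\begin{proof}
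Set $E_1:=s(A_h)+hH$ and
$$E_{m+1}:=\big\{\,x\in E_m\ \big|\ \Delta(x)\in E_m^{(2)}+h^{m+1}H^{[2]}\,\big\}.$$
By induction, $E_m$ is a subalgebra containing $s(A_h)$, $t(A_h)$, $h^mH$ and $H'$. Note that $E_m^+\subseteq hH$. We proceed in several steps.

\smallskip
{\it (1) Assume (C1), and assume that $\gr^jE_m=\cR_j$ for $j<m$. Then $\gr^mE_{m+1}=\cR_m$.}

Let $y\in H^+$. By \eqref{red}, $h^my\in E_{m+1}$ if and only if $h^mdy\in(E_m^+)^{(2)}+h^{m+1}H^{[2]}$. By Lemma \ref{lead}, this means that $d\bar y\in F_m$. By (C1$'$), it means that $\bar y\in F_m$.

\smallskip
{\it (2) Proof of (a).}

We have $K\subseteq H'\subseteq E_m$ for all $m$, and $E_1=K+hH$. Assume that $E_m=K+h^mH$. Then step {\it (1)} applies, and it gives $E_{m+1}\cap h^mH\subseteq K+h^{m+1}H$. Since $K\subseteq E_{m+1}\subseteq K+h^mH$, we get $E_{m+1}=K+h^{m+1}H$. As $K$ is closed, $H'\subseteq\bigcap_mE_m=K$.

\smallskip
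{\it (3) Assume (C1) and (C2). Then for all $m\ge1$}
\begin{equation}\label{ind}
\gr^jE_m=\cR_j\quad(j<m),\qquad\qquad E_m=E_{m+1}+h^mH.
\end{equation}

Both claims are clear for $m=1$. Let $m\ge2$ and assume them for $m-1$. Then $\gr^jE_m=\gr^jE_{m-1}$ for $j<m-1$, and $\gr^{m-1}E_m=\cR_{m-1}$ by step {\it (1)}. This is the first claim. So Lemma \ref{lead} applies to $D:=E_m^+$.

By the definition of $E_m$ and \eqref{red}, we have $dD\subseteq(E_{m-1}^+)^{(2)}+h^mH^{[2]}$. By induction, $E_{m-1}^+=D+h^{m-1}H^+$, and this module lies in $hH$. Therefore
\begin{equation}\label{dD}
dD\subseteq D^{(2)}+h^mH^{[2]}.
\end{equation}
Since $D\subseteq hH$, the second formula in \eqref{d} now gains one power of $h$:
\begin{equation}\label{dD2}
d\big(D^{(2)}\big)\subseteq D^{(3)}+h^{m+1}H^{[3]}.
\end{equation}

Let $x\in D$. By \eqref{dD}, we can write $dx=z+h^mc$ with $z\in D^{(2)}$. Applying the projector $p$, we may assume that $\bar c\in(U^+)^{\otimes2}$. From $d^2=0$ we get $h^mdc=-dz$. So $d\bar c\in F_m$, by \eqref{dD2} and Lemma \ref{lead} with $n=3$.

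By (C2$'$), there is $y\in H^+$ with $\bar c-d\bar y\in F_m\big((U^+)^{\otimes2}\big)$. Lemma \ref{lead} with $n=2$ then gives
$$d(x-h^my)=z+h^m(c-dy)\in D^{(2)}+h^{m+1}H^{[2]}.$$
As $x-h^my\in D$, this says that $x-h^my\in E_{m+1}$. Since $s(A_h)\subseteq E_{m+1}$, the second claim follows.

\smallskip
{\it (4) $H'$ is a lattice.}

Let $K:=\bigcap_mE_m$. Each $E_m$ is open, hence closed, so $K$ is a closed subalgebra. By \eqref{ind} and successive approximation, $E_m=K+h^mH$ for all $m$. Hence $\gr K=\cR$, and $\Delta(K)\subseteq K^{(2)}+h^mH^{[2]}$ for all $m$. So $K$ is a lattice, and $K=H'$ by {\it (a)}.

\smallskip
{\it (5) $K/hK$ is commutative.}

Let $\mathfrak c$ be the ideal of $K$ generated by all commutators. We claim that $\mathfrak c\subseteq hE_1$. Commutators within $s(A_h)$ lie in $hs(A_h)$, and commutators within $K^+$ lie in $h^2H$. If $hy\in K^+$, then $\bar y\in F_1U^+$ is primitive. So $[\bar y,a]=\epsilon(\bar ya)\in A$ for $a\in A$, which gives $[hy,s(A_h)]\subseteq hE_1$. The claim follows, since $E_1$ is an algebra containing $K$.

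Write $\Delta(x)\equiv\sum x_i\otimes x_i'$ and $\Delta(y)\equiv\sum y_j\otimes y_j'$ modulo $h^m$, for $x,y\in K$, with all factors in $K$. Then
$$\Delta[x,y]\equiv\textstyle\sum_{i,j}\big([x_i,y_j]\otimes x_i'y_j'+y_jx_i\otimes[x_i',y_j']\big)\pmod{h^m}.$$
So $\Delta(\mathfrak c)$ lies in the closure of the image of $\mathfrak c\otimes K+K\otimes\mathfrak c$. We may divide by $h$, as $H^{[2]}$ has no $h$--torsion. It follows that $K+h^{-1}\mathfrak c$ is a subcoring contained in $E_1$. By maximality of $K=H'$, we get $\mathfrak c\subseteq hK$.
\end{proof}

\subsection{Semiclassical limits}

Following \cite{Ko}, a {\sl Lie-Rinehart bialgebra} structure on $L$ is a derivation $\delta$ of $\bigwedge_AL$, of degree one and square zero, which is also a derivation of the Schouten bracket. This notion does not involve $L^*$.

Let $A$ be a $\Q$--algebra. We embed $\bigwedge^2_AL$ in $L^{\otimes2}$ by $\xi\wedge\eta\mapsto\xi\otimes\eta-\eta\otimes\xi$. For a QUEAd $H$, Xu's formulas, with the signs of \cite{CG}, Theorem 4.1.3, are
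\begin{equation}\label{xu}
\delta(\bar a)=\overline{h^{-1}da},\qquad\delta(\xi)=c-c_{21}\quad\text{with}\quad c:=\overline{h^{-1}d\xi'}.
\end{equation}
Here $a\in A_h$, and $\xi'\in H$ is a lift of $\xi\in L$. These formulas make sense if $H^{[2]}$ has no $h$--torsion. They do not depend on the lifts, because $V(L)$ is cocommutative with $s=t$.

For a QFSAd $K$, let $\pi:K^+\to L$ be the projection onto the conormal module. We would like to set
\begin{equation}\label{con}
\delta(\bar a)=\pi(da),\qquad\delta(\pi x)=(\pi\wedge\pi)(dx)\quad\text{for }x\in K^+.
\end{equation}
These formulas involve only the formal groupoid $K/hK$. They describe the differential which, in finite rank, is dual to its Lie algebroid.

\begin{proposition}\label{semi}
Let $A$ be a $\Q$--algebra, $K$ a regular QFSAd and $H=K^\vee$. Then \eqref{xu} and \eqref{con} define one and the same Lie-Rinehart bialgebra structure on $L$.
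\end{proposition}

\begin{proof}
Let $n\le3$, and let $z$ be in the closure of $(K^+)^{(n)}$. Then $\overline{h^{-n}z}$ lies in $L^{\otimes n}$, which embeds in $V(L)^{\otimes n}$ by \eqref{rees}. This defines $\pi^{\otimes n}(z)$. Taking $\xi'=h^{-1}x$, we see that \eqref{xu} and \eqref{con} agree. In particular $\delta$ is well defined, with $\delta(A)\subseteq L$ and $\delta(L)\subseteq\bigwedge^2_AL$.

The identities $d(ab)=da\cdot b+a\cdot db$ and $d(a\cdot x)=da\otimes x+a\cdot dx$ show that $\delta$ extends to a derivation of $\bigwedge_AL$. By \eqref{d}, we have $\delta\circ\pi^{\wedge2}=\pi^{\wedge3}\circ d$. So $d^2=0$ gives $\delta^2=0$.

It remains to check compatibility with the bracket on generators. The element $[da,s(b)]=-s([a,b])$ is skew in $a$ and $b$. Hence $\delta(\bar a)(\bar b)+\delta(\bar b)(\bar a)=0$.

Next, let $x\in K^+$ and $\xi=\pi x$. Write $dx\equiv\sum x_i\otimes x_i'$ modulo $h^4$, with $x_i,x_i'\in K^+$. Set $\gamma_i:=\pi x_i$ and $\gamma'_i:=\pi x_i'$. The counit axioms for $xs(a)$ and $xt(a)$ give
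\begin{align*}
[x,s(a)]&\equiv s\epsilon(xs(a))-\textstyle\sum s\epsilon(x_is(a))\,x_i',\\
[x,t(a)]&\equiv t\epsilon(xs(a))-\textstyle\sum t\epsilon(x_i's(a))\,x_i.
\end{align*}
Subtracting and dividing by $h^2$, we get
$$[\xi,\delta\bar a]=\delta(\xi(\bar a))+\textstyle\sum\big(\gamma_i(\bar a)\gamma_i'-\gamma_i'(\bar a)\gamma_i\big)=\delta[\xi,\bar a]-[\delta\xi,\bar a].$$

Finally, let $y\in K^+$, with $\eta=\pi y$ and $dy\equiv\sum y_j\otimes y_j'$. Multiplicativity of $\Delta$ gives, modulo $h^4$,
$$d[x,y]\equiv\textstyle\sum\big([x,y_j]\otimes y_j'+y_j\otimes[x,y_j']\big)-\sum\big([y,x_i]\otimes x_i'+x_i\otimes[y,x_i']\big).$$
Dividing by $h^3$, we obtain $\delta[\xi,\eta]=[\xi,\delta\eta]-[\eta,\delta\xi]$.
\end{proof}

\subsection{The quantum duality principle}

We can now put the two functors together.

\begin{theorem}\label{main}
Let $k$ be a $\Q$--algebra.

(a) If $K$ is a regular QFSAd with conormal module $L$, then $K^\vee$ is a regular QUEAd with $K^\vee/hK^\vee=V(L)$, and $(K^\vee)'=K$.

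(b) If $H$ is a regular QUEAd with $H/hH=V(L)$, then $H'$ is a regular QFSAd with conormal module $L$, and $(H')^\vee=H$.

(c) The functors $(\ )^\vee$ and $(\ )'$ are mutually inverse equivalences between regular QFSAd's and regular QUEAd's. Corresponding objects induce the same Lie-Rinehart bialgebra structure on $L$.

(d) They restrict to equivalences between the category of all QFSAd's with flat conormal module and the category of all QUEAd's with flat $L$.
\end{theorem}

\begin{proof}
By Lemma \ref{cobar}{\it (b)}, the coalgebra $G=S_A(L)$ satisfies (C1) and (C2). Claim {\it (a)} follows from Theorems \ref{vee}{\it (a)} and \ref{prime}{\it (a)}. Claim {\it (b)} follows from Theorems \ref{prime}{\it (b)} and \ref{vee}{\it (b)} and Proposition \ref{dict}{\it (b)}.

A morphism $H_1\to H_2$ restricts to a filtered map $H_1'\to H_2'$. The restriction respects coproducts, because $(H_2')^{[2]}$ embeds in $H_2^{[2]}$. It determines the original morphism, because $(H_1')^\times$ is dense in $H_1$. So restriction and extension of morphisms are mutually inverse. With Proposition \ref{semi}, this proves {\it (c)}. Claim {\it (d)} follows from Proposition \ref{auto}.
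\end{proof}

\begin{remark}
Let $k$ be a field of characteristic zero and $L$ finitely generated projective. In \cite{CG}, Theorems 6.2.15 and 6.3.1, a QUEAd $H$ is sent to a quantization $K\subseteq H$ of $J^\ell(L^*)$ with $K^\vee=H$. By {\it (a)}, this $K$ is our $H'$. So Theorem \ref{main} extends their equivalence. The passage from $L$ to $L^*$ in their statement is the passage from the conormal module to the Lie algebroid.
\end{remark}

We now return to an arbitrary ground ring $k$. Lemma \ref{cobar}{\it (a)} suggests replacing symmetric powers with divided powers.

\begin{definition}
(a) A {\sl hyperalgebroid} is a bialgebroid $U$ over $A$ with $s=t$ which has an exhaustive filtration $A=F_0U\subseteq F_1U\subseteq\cdots$, compatible with product and coproduct, such that $\gr^FU\cong\Gamma_A(L)$ as graded coalgebras for some flat module $L$. A {\sl quantum hyperalgebroid} is an $h$--adic bialgebroid $H$ without $h$--torsion such that $H/hH$ is a hyperalgebroid.

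(b) A {\sl divided power QFSAd} is a complete bialgebroid $K$ such that $K/hK$ is commutative, $K_1=\epsilon^{-1}(hA_h)$, $\gr K$ has no $\tau$--torsion, and $\gr(K/hK)\cong\Gamma_A(L)$ as graded coalgebras for some flat module $L$.
\end{definition}

In both cases the associated graded module is flat, so its coproduct is defined by Lemma \ref{flat}. Standard hyperalgebroids are the algebra of distributions of a smooth group scheme and Grothendieck's ring of differential operators on a smooth affine scheme. In {\it (b)} the filtration is part of the structure: it need not be given by the powers of $K_1$.

\begin{theorem}\label{hyper}
Over any commutative ring $k$, the functors $(\ )'$ and $(\ )^\vee$ are mutually inverse equivalences between quantum hyperalgebroids and divided power QFSAd's. They preserve the module $L$.
\end{theorem}

\begin{proof}
Let $H$ be a quantum hyperalgebroid. Both $\cR$ and $\gr H=U[\tau]$ are graded flat. By Lemma \ref{flat} and (F2), the filtration of $U$ is good and $H^{[3]}$ has no $h$--torsion. By Lemma \ref{cobar}{\it (a)} and Theorem \ref{prime}{\it (b)}, $H'$ is a lattice with $\gr H'=\cR$, and it is commutative modulo $h$. By Proposition \ref{dict}{\it (b)} and (F2), it is a divided power QFSAd and $(H')^\vee=H$.

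Conversely, a divided power QFSAd $K$ is admissible by (F2) and Lemma \ref{flat}. By Proposition \ref{dict}{\it (a)}, $K^\vee$ is a quantum hyperalgebroid in which $K$ is a lattice. So $(K^\vee)'=K$ by Theorem \ref{prime}{\it (a)}. Morphisms are treated as in Theorem \ref{main}.
\end{proof}

For enveloping algebras themselves, the dependence on the base is as follows.

\begin{theorem}\label{arith}
Over any commutative ring $k$, consider the functor $(\ )^\vee$ from regular QFSAd's over $A_h$ with flat conormal module to QUEAd's over $A_h$ with flat $L$. It is faithful, and:

(a) it is full if $A$ has no $\Z$--torsion;

(b) it is essentially surjective if $A$ is a $\Q$--algebra;

(c) for $A_h=A[[h]]$, the converses of (a) and (b) hold.
\end{theorem}

\begin{proof}
The functor is defined by Theorem \ref{vee}, and it is faithful because $K\subseteq K^\vee$. In case {\it (a)} we have $(K^\vee)'=K$, by Lemma \ref{cobar}{\it (c)} and Theorem \ref{prime}{\it (a)}. So every morphism $K_1^\vee\to K_2^\vee$ comes from its restriction. Claim {\it (b)} is proved as in Theorem \ref{main}, where we only used that $A$ is a $\Q$--algebra. Claim {\it (c)} follows from Examples \ref{notfull} and \ref{notsurj} below.
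\end{proof}

\section{Examples}\label{s:ex}

We end with examples which mark the limits of the principle. In all of them $A_h=A[[h]]$.

\subsection{The ground ring}

In this subsection $\ell$ is a prime and $q:=\ell^2$.

\begin{example}\label{notfull}
Suppose that $\ell a=0$ for some non-zero $a\in A$. Let $K:=A[[h,y]]$ with $y$ primitive, so that $K^\vee=A[x][[h]]$ with $y=hx$. The element $ax^q$ is primitive, so $x\mapsto x+hax^q$ defines an automorphism of $K^\vee$. It sends $y$ to $y+h^2ax^q$, which is not in $K$ because $q>2$. So $(\ )^\vee$ is not full.
\end{example}

\begin{example}\label{notsurj}
Suppose that $\ell$ is not invertible in $A$, and let $\kappa$ be a residue field of $A$ of characteristic $\ell$. Let $C_n$ be the polynomial $(X+Y)^n-X^n-Y^n$ divided by the greatest common divisor of its coefficients. By Lazard's theorem \cite{MLa}, there is a homogeneous formal group law over $\Z[a_1,a_2,\dots]$, with $\deg a_i=i$, which equals $X+Y+\sum a_iC_{i+1}$ modulo products of the $a_i$. Set $a_{q-1}=h$ and all other $a_i=0$. We obtain a law
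$$\Phi=X+Y+hC_q+O(h^2),$$
which lies in $\Z[X,Y][[h]]$ by homogeneity. Then $H:=A[x][[h]]$, with $s=t$ and $\Delta(x)=\Phi(x\otimes1,1\otimes x)$, is a QUEAd with $L$ free of rank one.

Assume that $H\cong K^\vee$ for a regular QFSAd $K$ with conormal module $M$. Then $M\subseteq V(M)=A[x]$ has zero bracket and anchor, so $A[x]=S_A(M)$. Hence $\kappa\otimes_AM$ is spanned by one generator of the algebra $\kappa[x]$, without constant term. That is, $\kappa\otimes_AM=\kappa x$.

Choose an additive polynomial $f\in M$ mapping to $x\in\kappa[x]$, and choose $u=h(f+hg)\in K^+$ with $g\in H$. By \eqref{red}, the element
$$\overline{h^{-2}du}=-f'(X+Y)\,C_q+\bar g(X)+\bar g(Y)-\bar g(X+Y)$$
lies in $M\otimes M$; here $f'$ is the derivative of $f$. Over $\kappa$ it is therefore a multiple of $XY$. But over $\kappa$ its component of degree $q$ is $-C_q\ne0$, because $(X+Y)^q=X^q+Y^q$. So $(\ )^\vee$ is not essentially surjective.

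When $A=k$ is a field, this also disproves Conjecture 1.7 of \cite{Ga1} on the principle in positive characteristic, if formal groups there are taken to be smooth.
\end{example}

\subsection{Non-regular QUEAd's}

From now on $k=\Q$.

\begin{example}[Torsion in the third tensor power]
Let $A:=\Q[a,b]$, and let $H$ be the $h$--adic completion of the commutative algebra
$$B:=A[h][x,y,z,e,f]\big/(hz-ax-by).$$
Set $s=t$, and let $\epsilon$ vanish on the five generators. Let $x,y,z$ be primitive, and define $\Delta(e)$ and $\Delta(f)$ by
$$de=h\,x\otimes y,\qquad df=h\,(z\otimes e+c),\qquad c:=-\tfrac a2\,x^2\otimes y-b\,xy\otimes y-\tfrac b2\,x\otimes y^2.$$
Formulas \eqref{d} give
$$dc=(ax+by)\otimes x\otimes y=h\,z\otimes x\otimes y=-d(z\otimes e).$$
So $d^2$ vanishes on the generators, which means that $\Delta$ is coassociative.

The two relations defining $B\otimes_{A[h]}B$ reduce modulo $h$ to a regular sequence, as they become distinct irreducible polynomials. Hence this algebra and its completion $H^{[2]}$ have no $h$--torsion. Thus $H$ is a QUEAd. Its Lie-Rinehart algebra $L$ is generated by $x,y,z,e,f$ with the single relation $ax+by=0$, and has zero bracket and anchor. It is 3--PBW, because $W(L)=S_A(L)[\tau]$.

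The element $\bar c$ is a cocycle of weight three. By Lemma \ref{cobar} it is a coboundary, hence symmetric. So \eqref{xu} gives $\delta e=x\wedge y$ and $\delta f=z\wedge e$, while $\delta$ vanishes on $A$, $x$, $y$, $z$. Therefore
$$\delta^2f=-z\wedge x\wedge y,$$
which is non-zero, as one sees modulo $(a,b)$.

It follows that {\sl there is no QFSAd $K$ over $A_h$, regular or not, with a morphism $\iota:K\to H$ over $A_h$ such that $h^{-1}\iota(K^+)$ generates the $A$--algebra $H/hH$.} Indeed, set $\pi(u):=\overline{h^{-1}(\iota u-\epsilon u)}$. This is a bimodule map which kills $K_2$. Its values are primitive by \eqref{red}, so they lie in $L$. They generate $S_A(L)$, so $\pi(K^+)=L$. As in Proposition \ref{semi}, we would get $\delta^2\pi(u)=\pi^{\wedge3}(d^2u)=0$ for all $u\in K^+$, a contradiction.
\end{example}

\begin{example}[Failure of PBW]
Let $A$ have basis $1,a,b,c$, with all products among $a,b,c$ equal to zero. Let $L$ have $\Q$--basis $\xi,\eta,\zeta,\theta$. Up to skew symmetry, let the only non-zero structure constants be
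$$[\xi,\eta]=\zeta,\qquad\xi(a)=b,\quad\eta(a)=c,\qquad a\zeta=c\xi=-b\eta=\theta.$$
The anchor is an $A$--linear Lie morphism. The Leibniz rule reduces to $b\eta+a\zeta=0$ and $c\xi-a\zeta=0$. So $L$ is a Lie-Rinehart algebra. In $V(L)$ we have
$$-\theta=b\eta=\xi\cdot(a\eta)-(a\xi)\cdot\eta=0.$$
Hence $V(L)=V(L/\Q\theta)$. The trivial deformation $V(L)[[h]]$ has no $h$--torsion in any tensor power, and it is a QUEAd for two Lie-Rinehart algebras of different dimensions. They cannot both be the conormal module of $H'$, so Theorem \ref{main}{\it (b)} needs a PBW condition.
\end{example}

\subsection{Non-regular QFSAd's}

\begin{example}[Torsion]
Let $A:=\Q[a]$ and $B:=A[h][x,z,e]/(hz-ax)$, with $s=t$ and $\epsilon(x)=\epsilon(z)=\epsilon(e)=0$. Let $K$ be the $(h,x,z,e)$--adic completion of the Noetherian domain $B$. The element $w:=x\otimes z-z\otimes x$ is non-zero modulo $(h,a)$, and $hw=0$.

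Let $x$ and $z$ be primitive, and set either $de=0$ or $de=w$. We obtain two QFSAd's which satisfy the PBW part of $(R_n)$ for all $n$. They are not isomorphic, since only the first is cocommutative.

For both, $\gr K=A[\tau,x,z,e]/(ax)$. So $K^\vee$ is the $h$--adic completion of a copy of $B$, with generators $h^{-1}x$, $h^{-1}z$, $h^{-1}e$. Make these generators primitive. The image of $w$ in $(K^\vee)^{[2]}$ is $h^2$ times an element killed by $h$. So the inclusion $K\to K^\vee$ respects both coproducts. Thus one QUEAd arises from two non-isomorphic QFSAd's.
\end{example}

\begin{example}[Failure of PBW]
We use a non-constant function with zero differential, of the kind found by Reiffen \cite{Re}. Let
$$g:=x^5+y^5+x^2y^2,\qquad A:=\Q[x,y]\big/\big(\partial_xg,\ \partial_yg,\ (x,y)^6\big).$$
Consider the linear form equal to $5$ on $x^2y^2$, to $-2$ on $x^5$ and $y^5$, and to $0$ on the other monomials. It kills the ideal and takes the value $1$ on $g$. So $g$ is non-constant in $A$, while its K\"ahler differential is zero.

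Let $K:=(A\otimes_\Q A)[[h]]$ be the trivial deformation of the pair groupoid. The kernel $\mathfrak J$ of the product $A\otimes A\to A$ is nilpotent, so $K$ is a QFSAd. The modules $K^{[n]}=A^{\otimes(n+1)}[[h]]$ have no $h$--torsion. The element $u:=t(g)-s(g)$ is primitive, lies in $\mathfrak J^2$, and does not lie in $hK$.

Suppose that $K=H'$ for some $h$--adic bialgebroid $H$ such that $H^{[2]}$ has no $h$--torsion. Then $\mathfrak J\subseteq hH$, so $h^{-1}u$ is a primitive element of $hH$. Together with $K$ it spans a subcoring of $s(A_h)+hH$ which is strictly larger than $K$. This is a contradiction, so $K$ is not of the form $H'$.
\end{example}

\end{document}
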